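\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\argmin}{argmin}

\title{Minimax rates and model selection for regression\\ with long range dependent mixing errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

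\begin{document}
\maketitle

\begin{abstract}
We study fixed design regression with stationary errors whose covariances and strong mixing coefficients are $O(k^{-a})$, for an arbitrary $a>0$. We determine the exact order of the minimax quadratic risk on every Besov ball with $1\le p\le\infty$ and $s>1/p$, and on balls of functions of bounded variation. On H\"older balls it is $n^{-2s/(2s+1)}+n^{-a}$, so the i.i.d.\ rate can be attained although neither the covariances nor the mixing coefficients are summable. On rougher balls a third regime appears. For $a<1$ and $p\ge2$, the minimax rate is polynomially faster than the Gaussian long memory rate $n^{-2sa/(2s+a)}$, which no linear estimator can improve. The upper bounds follow from a non asymptotic oracle inequality for a robust piecewise polynomial estimator, whose penalty is linear in the dimension whatever the memory of the errors. This gives an estimator which adapts without loss to both the smoothness and the mixing rate when $s-1/p\ge1/2$. We also show that a restriction of this kind is necessary.
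\end{abstract}

\section{Introduction}

Consider the regression model
\begin{equation}\label{model}
Y_i=f^*\Big(\frac in\Big)+\eps_i,\qquad i=1,\dots,n,
\end{equation}
where $f^*$ is an unknown function on $[0,1]$ and $(\eps_i)_{i\in\mathbb Z}$ is a centered, strictly stationary sequence. We ask how well $f^*$ can be estimated when the errors are long range dependent and not Gaussian.

For Gaussian errors the answer is known. Suppose that the covariances are of order $k^{-a}$ with $a\in(0,1)$, and that $f^*$ has smoothness $s$. The minimax rate is then
\begin{equation}\label{gaussrate}
n^{-\frac{2sa}{2s+a}}
\end{equation}
instead of $n^{-2s/(2s+1)}$; see Hall and Hart \cite{HH} and Wang \cite{Wang}. Robust kernel estimators do not help in that case \cite{BGS}. Caron, Dedecker and Michel \cite{CDM} proved that \eqref{gaussrate} is attained adaptively in $s$ by least squares on regular partitions of size $m$, with a penalty proportional to $(m/n)^a$.

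They also tried their procedure on a bounded Markov chain from \cite{DMR}, whose mixing coefficients are of order $k^{-a}$. The risk curves suggested that the Gaussian theory might extend to such errors. However, the penalty $(m/n)^a$ was disappointing for $a=1/2$, and they wondered whether the exponent was the right one. They left non Gaussian long memory as an open problem. The theoretical results of their recent sequel \cite{CDM2}, on random designs, again assume Gaussian errors.

For mixing data, adaptive estimators with the i.i.d.\ rate are available when the mixing coefficients decrease fast enough, and in particular are summable \cite{BCV,AJ}. The bounds of Lovas and Tukora \cite{LT} for median-of-means regression involve the partial sums of these coefficients. Without summability, we know of two ways to recover i.i.d.\ rates, both with a random design. First, an independent design shuffles the errors, so that long memory only adds the cost of estimating the mean level \cite{Efr,Yang}. Second, Deb and Mukherjee \cite{DM} showed that the dependence can be hidden by the entropy of a sufficiently large function class. Neither mechanism is available in Model \eqref{model}. To our knowledge, the minimax rate in this model under slow mixing has not been determined.

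We determine it for every polynomial mixing rate. Assume that the covariances and the strong mixing coefficients of the errors are $O(k^{-a})$, with $a>0$. Let $f^*$ range over a ball of the Besov space $B^s_{p,\infty}$, with $1\le p\le\infty$ and $s'=s-1/p>0$. Functions of bounded variation are also covered, with $s=p=1$. Our results are the following.
\begin{itemize}
\item The minimax quadratic risk is of exact order
\begin{equation}\label{rate}
r_n=n^{-\frac{2s}{2s+1}}+
\begin{cases}
n^{-a}&\text{if }a<2s',\\
n^{-a}\log n&\text{if }a=2s',\\
n^{-\frac{a(1+2s')}{1+a}}&\text{if }a>2s'.
\end{cases}
\end{equation}
Summability is thus not the relevant threshold. The i.i.d.\ rate holds for Lipschitz functions if and only if $a\ge2/3$, and for functions of bounded variation if and only if $a\ge2$.
\item If $a<1$, no linear estimator does better than \eqref{gaussrate}. On every ball with $p\ge2$, which is the range considered in \cite{CDM}, $r_n$ is smaller than \eqref{gaussrate} by a power of $n$. So the Gaussian rates are not optimal for mixing errors.
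\item For a suitable family of nonlinear estimators, the penalty
\[
\pen(m)=K\frac mn
\]
yields an oracle inequality for every $a>0$. A single estimator then attains \eqref{rate} for all $s'\ge1/2$ and all $a\ge a_0$, where $a_0>0$ is arbitrary. The bound $1/2$ cannot be lowered in general.
\end{itemize}

The intuition is that the long memory of a mixing sequence is carried by rare and long excursions. Averaging spreads their effect, whereas clipping at every scale removes it. What remains is the cost of the excursions which look like an admissible signal, and this is the second term of \eqref{rate}.

Several tools are borrowed. We use bounded influence functions as in \cite{Cat}, medians over blocks as in \cite{LO}, a recursion over scales as in the remedian \cite{RB}, and the Cantor-like blocks of \cite{MPR}. The doubling argument for the variance goes back to Ibragimov's work on $\rho$-mixing \cite{Ibr}. The selection rule is of the Goldenshluger--Lepski type \cite{GL}. Indexing spatially adaptive estimators by one base resolution is in the spirit of \cite{BM}.

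Section \ref{s:general} describes the procedure and states the oracle inequality. Section \ref{s:rates} contains the minimax and adaptation results. Section \ref{s:disc} discusses open questions, and all proofs are in Section \ref{s:proofs}.

\section{A model selection theorem in a mixing context}\label{s:general}

\subsection{General setting}

We identify a function $f$ with the vector $(f(i/n))_{1\le i\le n}$, and write $\|f\|_n^2=n^{-1}\sum_{i=1}^nf(i/n)^2$. The strong mixing coefficients of the errors are
\[
\alpha(k)=\sup\big\{|\P(U\cap V)-\P(U)\P(V)|:\ U\in\sigma(\eps_i,i\le0),\ V\in\sigma(\eps_i,i\ge k)\big\}.
\]
For $a,\kappa>0$, let $\cE(a,\kappa)$ be the set of laws of strictly stationary sequences such that
\begin{equation}\label{class}
\E\eps_0=0,\qquad \E\eps_0^2\le1,\qquad \alpha(k)\le\kappa k^{-a},\qquad|\Cov(\eps_0,\eps_k)|\le\kappa k^{-a}\quad(k\ge1).
\end{equation}
The last condition is the one assumed in \cite{CDM} for long memory. For bounded errors it follows from the mixing condition, up to the value of $\kappa$. In particular, the Markov chains simulated in \cite{CDM} satisfy \eqref{class}. Fractional Gaussian noise with Hurst index above $1/2$ does not, since it is not strongly mixing.

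Fix a degree $r\ge0$, and let $d\ge0$ be the smallest integer with $2^d\ge4r^2$. Let $\D=\{1,2,4,\dots\}$. For $D\in\D$, let $\cQ_D$ be the partition of $(0,1]$ into the intervals $((l-1)/D,l/D]$. For a bounded function $f$, set
\[
e_Q(f)=\inf_{\deg P\le r}\ \sup_Q|f-P|,\qquad
\omega_f(D,h)=\frac1D\,\mathrm{Card}\{Q\in\cQ_D:\ e_Q(f)>h\}.
\]
Thus $\omega_f(D,h)$ is the proportion of cells on which $f$ cannot be fitted within $h$. It is nonincreasing in $D\in\D$.

\subsection{A substitute for the local mean}

Let $\varphi(u)=u$ for $|u|\le1/2$, and $\varphi(u)=\mathrm{sign}(u)\big(1-\frac1{4|u|}\big)$ otherwise. This function is odd, bounded by $1$, and of class $C^1$, with $\varphi'(u)=\min(1,(2u)^{-2})$. Put
\[
c_k=k+12,\qquad t_k=c_k2^{k/2},\qquad \ell_0=1,\qquad\ell_{k+1}=2\ell_k+\lceil2^{k/2}\rceil ,
\]
and note that $\ell_k\le2^{k+2}$. Define $\psi_k:\R^{\ell_k}\to\R$ by
\[
\psi_0(x)=t_0\,\varphi\Big(\frac x{t_0}\Big),\qquad
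\psi_{k+1}(x)=t_{k+1}\,\varphi\Big(\frac{\psi_k(x')+\psi_k(x'')}{t_{k+1}}\Big),
\]
where $x'$ and $x''$ consist of the first $\ell_k$ and the last $\ell_k$ coordinates of $x$. The function $\psi_k$ is odd. It depends on $2^k$ coordinates and is strictly increasing in each of them. Hence there is a unique real number $T_k(x)$ such that $\psi_k(x-T_k(x))=0$, the subtraction being coordinatewise. Moreover $T_k(0)=0$, and
\begin{equation}\label{mono}
\min_i(y_i-x_i)\le T_k(y)-T_k(x)\le\max_i(y_i-x_i).
\end{equation}

\begin{prop}\label{p:block}
For $a_0,\kappa>0$, there exists $A_0=A_0(a_0,\kappa)\ge1$ with the following property. For any errors in $\cE(a_0,\kappa)$, there is a real number $\mu$, with $|\mu|\le A_0$, such that for all $k\ge0$,
\[
\P\big(|T_k(\eps_1,\dots,\eps_{\ell_k})-\mu|>A_02^{-k/2}\big)\le\frac14 .
\]
\end{prop}

The center $\mu$ need not be $0$. But it is the same at all positions and at all scales. We can therefore estimate $f^*+\mu$ first, and correct the level at the end.

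\subsection{A general model selection result}

The procedure depends on two constants $A$ and $K$, and on a sequence $(D_k)_{k\ge0}$ in $\D$. The choice $D_k=2^k$ will serve for adaptation. Let $h_k=A2^{-k/2}$.

\medskip\noindent\textbf{Local fits.} Call a pair $(D,k)\in\D\times\mathbb N$ \emph{admissible} if
\[
N_{D,k}=\Big\lfloor\frac n{D2^{k+d+2}}\Big\rfloor\ge1 .
\]
Each cell $Q\in\cQ_D$ is the union of $2^d$ intervals $I\in\cQ_{D2^d}$. From the design points of $I$, take the first $N_{D,k}$ consecutive blocks of length $2^{k+2}$. For $x\in\R^n$, apply $T_k$ to the first $\ell_k$ coordinates of $x$ in each block, and let $\Med_{I,k}(x)$ be the lower median of the results. This statistic also satisfies \eqref{mono}, the extrema being taken over $I$. Let $G_{D,k}$ be the piecewise polynomial whose restriction to each $Q\in\cQ_D$ is a measurable minimizer of
\begin{equation}\label{Phi}
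\Phi_{Q,k}(P)=\max_{I\subset Q}|\Med_{I,k}(Y-P)|,\qquad\deg P\le r .
\end{equation}

\noindent\textbf{The estimator of resolution $m$.} Let $\cM=\{m\in\D:\ m2^{d+2}\le n\}$. For $m\in\cM$, let $k(m)$ be the largest $k$ such that $(m,k)$ is admissible. For $0\le k\le k(m)$, put
\[
m^{[k]}=m\,2^{\lfloor2(k(m)-k)/3\rfloor},\qquad D(m,k)=\min\big(D_k,m^{[k]}\big).
\]
Write $[u]_h=\max(-h,\min(u,h))$. Starting from $F_{m,-1}=0$, define pointwise
\begin{equation}\label{rec}
F_{m,k}=F_{m,k-1}+\big[G_{D(m,k),k}-F_{m,k-1}\big]_{22h_k},\qquad F_m=F_{m,k(m)} .
\end{equation}
Step $k$ thus makes a correction of amplitude $O(h_k)$, on a partition whose size obeys two constraints. The bound $D_k$ protects against the excursions of the noise. The bound $m^{[k]}$ controls the variance. It allows finer partitions for larger amplitudes, which makes $F_m$ spatially adaptive.

\medskip\noindent\textbf{Selection.} With $\pen(m)=Km/n$, let
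\begin{equation}\label{crit}
\Gamma(m)=\max_{m'\in\cM,\ m'\ge m}\big(\|F_{m'}-F_m\|_n^2-\pen(m')\big)_+,\qquad
\hat m\in\argmin_{m\in\cM}\{\Gamma(m)+\pen(m)\}.
\end{equation}
The final estimator is
\[
\tilde f=F_{\hat m}+\frac1n\sum_{i=1}^n\big(Y_i-F_{\hat m}(i/n)\big).
\]

The approximation term attached to $F_m$ is
\begin{equation}\label{Bm}
B_m(f)=\sum_{k=0}^{k(m)}2^{-k}\omega_f(m^{[k]},h_k)\ \le\ \frac2{A^2}\cdot\frac1m\sum_{Q\in\cQ_m}e_Q(f)^2 .
\end{equation}
The inequality holds because $m^{[k]}\ge m$ and $\sum_kh_k^2\mathbf 1_{h_k<e}\le2e^2$. The right hand side is a squared bias on the regular partition of size $m$. For inhomogeneous functions, $B_m(f)$ can be much smaller.

\begin{theo}\label{t:oracle}
Let $0<a_0\le a\le2$, $\kappa>0$ and $\eta>0$. There exist $K_0=K_0(\kappa,r)$ and $C=C(a,\kappa,r,\eta)$ such that the following holds. Take $A\ge A_0(a_0,\kappa)$, $K\ge K_0A^2$, any sequence $(D_k)$ in $\D$, and $n\ge2^{d+2}$. Then, for any errors in $\cE(a,\kappa)$ and any $f^*$ with $\sup|f^*|\le A$,
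\begin{equation}\label{oracle}
\E\|\tilde f-f^*\|_n^2\le CK\Big(\inf_{m\in\cM}\Big\{B_m(f^*)+\frac mn\Big\}+\Lambda_n(f^*)+n^{\eta-1}\Big),
\end{equation}
where
\[
\Lambda_n(f)=\sum_{k\ge0}2^{-k}\Big(\omega_f(D_k,h_k)+\min\Big(1,\frac{D_k}n\Big)^a\Big).
\]
\end{theo}

The variance term in \eqref{oracle} is that of independent errors, and the memory acts through the remainder $\Lambda_n$. Suppose for instance that $a<1$, that $D_k=2^k$, and that $f^*$ is $1/2$-H\"older with constant at most $A$. Then $\Lambda_n(f^*)=O(n^{-a})$. This is the order of the remainder in the Gaussian inequality of \cite{CDM}, where the variance term is $(m/n)^a$.

\section{Non parametric regression with mixing errors}\label{s:rates}

Let $R>0$. In this section, $\cF=\cF(s,p,R)$ denotes one of the following classes.
\begin{itemize}
\item For $1\le p\le\infty$ and $1/p<s<r+1$, the Besov ball of continuous functions on $[0,1]$ with $\sup|f|\le R$, whose $\mathbb L^p$ modulus of smoothness of order $r+1$ is at most $Rt^s$ for all $t>0$.
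\item For $s=p=1$, the set of functions whose supremum norm and total variation are at most $R$.
\end{itemize}
Recall that $s'=s-1/p$. Since $r$ is arbitrary, there is no upper limit on $s$.

\subsection{Minimax rates}

\begin{theo}\label{t:minimax}
Let $a,\kappa>0$, and let $r_n$ be given by \eqref{rate}. There are positive constants $c$ and $C$, not depending on $n$, such that for $n$ large enough,
\[
c\,r_n\ \le\ \inf_{\hat f}\ \sup_{f^*\in\cF}\ \sup_{\cE(a,\kappa)}\E\|\hat f-f^*\|_n^2\ \le\ C\,r_n ,
\]
the infimum being over all estimators. The upper bound is attained by $\tilde f$ for a suitable choice of $A$, $K$ and $(D_k)$.
\end{theo}

The proof shows that the theorem also holds with $\beta$-mixing in place of strong mixing. Comparing the exponents in \eqref{rate}, we find that the i.i.d.\ rate holds for $a>a^*$ and fails for $a<a^*$, where
\[
a^*=\max\Big(\frac{2s}{2s+1},\ \frac{2s}{1+2s'(2s+1)}\Big).
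\]
One has $a^*<1$ whenever $p\ge2$, and $a^*\le2$ in all cases. For $p=\infty$ the rate reduces to $n^{-2s/(2s+1)}+n^{-a}$. For functions of bounded variation it is $n^{-2/3}+n^{-a/(1+a)}$.

\subsection{Linear estimators under long range dependence}

\begin{prop}\label{p:linear}
Let $a\in(0,1)$ and $\kappa>0$. There exists $c>0$ such that, for $n$ large enough and every $n\times n$ matrix $W$,
\[
\sup_{f^*\in\cF}\ \sup_{\cE(a,\kappa)}\E\|WY-f^*\|_n^2\ge c\,n^{-\frac{2sa}{2s+a}} .
\]
\end{prop}

This applies to least squares on any fixed model, and to kernel and local polynomial estimators with a deterministic bandwidth. For $a<1$ and $p\ge2$, all three exponents in \eqref{rate} are strictly larger than $2sa/(2s+a)$. For the third one, this amounts to $a(1-2/p)+4ss'>0$. Hence all these estimators are polynomially suboptimal. For a Lipschitz trend and $a=1/2$, the bound above is $n^{-2/5}$, whereas the minimax rate is $n^{-1/2}$.

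\subsection{Adaptation to the smoothness and to the memory}

\begin{Cor}\label{c:adapt}
Let $a_0\in(0,1)$ and $\kappa,R>0$. Take $D_k=2^k$, take $A$ large enough in terms of $(a_0,\kappa,r,R)$, and take $K=K_0A^2$. Then, for every $a\ge a_0$ and every Besov ball $\cF(s,p,R)$ with $s'\ge1/2$,
\[
\sup_{f^*\in\cF}\ \sup_{\cE(a,\kappa)}\E\|\tilde f-f^*\|_n^2=O\big(n^{-\frac{2s}{2s+1}}+n^{-a}\big).
\]
\end{Cor}

This estimator depends on none of $s$, $p$ and $a$. By Theorem \ref{t:minimax}, it is rate optimal in each of these cases. One can also dispense with $a_0$, $\kappa$ and $R$, by letting $A=A_n$ tend to infinity arbitrarily slowly and taking $K=A_n^3$. The constant in \eqref{oracle} does not depend on $A$, so the bound then holds for all $a$, $\kappa$ and $R$, multiplied by $A_n^3$.

For rougher balls, adaptation has a polynomial price.

\begin{prop}\label{p:limit}
Assume that $2s'<a$. Let $\hat f$ be an estimator whose maximal risk over $\cF$, under i.i.d.\ $\mathcal N(0,1/2)$ errors, is $O(n^{-b})$ for some $b>0$. Then there exists $b'>0$ such that, for $f^*=0$ and $n$ large enough,
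\[
\sup_{\cE(a,\kappa)}\E\|\hat f\|_n^2\ge n^{-a+b'} .
\]
\end{prop}

When $a<1$, the minimax rate on smooth enough balls is $n^{-a}$. No estimator can therefore be rate optimal both on such a ball and on a ball with $s'<a/2$. Since $a$ may be close to $1$, the number $1/2$ in Corollary \ref{c:adapt} cannot be replaced by a smaller one that works for every $r$.

\section{Discussion}\label{s:disc}

The covariances determine the risk of linear estimators, but they do not determine the difficulty of the problem. With covariances of order $k^{-a}$, $a<1$, the minimax rate is \eqref{gaussrate} for Gaussian errors and \eqref{rate} for errors mixing at the same speed. In the second case, the gain comes from changing the estimators among which one selects. The penalty is then linear again.

The covariance condition in \eqref{class} is used only to bound the variance of the sample mean. Without it, the bound \eqref{oracle} still holds for $F_{\hat m}$ as an estimator of $f^*+\mu$.

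Our results are theoretical. The numerical constants have not been optimized, and we do not address the calibration of $A$ and $K$ from the data. Since the penalty shape is known, the slope heuristics is a natural candidate for $K$. It also remains to build one procedure which is optimal both for mixing errors and for Gaussian errors with unknown long memory.

\section{Proofs}\label{s:proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on $n$. We use two classical inequalities. First, if $X$ and $X'$ are bounded, and measurable with respect to two $\sigma$-fields with mixing coefficient $\alpha$, then $|\Cov(X,X')|\le4\alpha\|X\|_\infty\|X'\|_\infty$. Second, let $X_1,\dots,X_N$ be centered and bounded by $1$, with strong mixing coefficients at most $\alpha_l$ at lag $l$, and $\alpha_0=1$. Then for every integer $q\ge1$,
\begin{equation}\label{rio}
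\E\Big(\sum_{i=1}^NX_i\Big)^{2q}\le C(q)\Big[\Big(N\sum_{l<N}\alpha_l\Big)^q+N\sum_{l<N}(l+1)^{2q-2}\alpha_l\Big].
\end{equation}
This is the bounded case of Theorem 2.2 in \cite{Rio}.

\subsection{Proof of Theorem \ref{t:oracle}}

Let $\mu$ be given by Proposition \ref{p:block}, and let $g=f^*+\mu$. For an admissible pair $(D,k)$ and $Q\in\cQ_D$, set
\[
\xi_{Q,k}=\max_{I\subset Q}|\Med_{I,k}(\eps)-\mu|,\qquad
\pi_{D,k}=\frac1D\,\mathrm{Card}\{Q\in\cQ_D:\ \xi_{Q,k}>h_k\}.
\]
The proof rests on the next two lemmas.

\begin{lem}\label{l:fit}
The minimum in \eqref{Phi} is attained, and $\sup_Q|G_{D,k}-g|\le4\xi_{Q,k}+5e_Q(f^*)$.
\end{lem}

\begin{lem}\label{l:noise}
There exists $C_*=C_*(\kappa,r)$ such that the variable
\[
\Xi=\sum_{\substack{(D,k)\text{ admissible}\\ D\le D_k}}h_k^2\big(\pi_{D,k}-C_*N_{D,k}^{-4}\big)_+
\]
satisfies
\[
\E\,\Xi\le C(a,\kappa,r,\eta)\,A^2\Big(\sum_{k\ge0}2^{-k}\min(1,D_k/n)^a+n^{\eta-1}\Big).
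\]
\end{lem}

Fix $m\in\cM$. For $0\le k\le k(m)$, write $j=k(m)-k$. Then
\begin{equation}\label{Nj}
N_{D(m,k),k}\ge2^{j-\lfloor2j/3\rfloor}\ge2^{j/3},\qquad h_k^2=2^jh_{k(m)}^2,\qquad h_{k(m)}^2\le2^{d+3}A^2\frac mn .
\end{equation}
In particular, all the pairs used in \eqref{rec} are admissible.

Fix a design point $x$. Say that step $k$ is \emph{good} if the cell $Q\in\cQ_{D(m,k)}$ containing $x$ satisfies $e_Q(f^*)\le h_k$ and $\xi_{Q,k}\le h_k$. Otherwise, say that it is \emph{bad}. At a good step, Lemma \ref{l:fit} gives $|G_{D(m,k),k}-g|(x)\le9h_k$.

Put $h_{-1}=\sqrt2A$, so that $|F_{m,-1}-g|\le2A\le9h_{-1}$. Suppose that $|F_{m,k-1}-g|(x)\le9h_{k-1}$ and that step $k$ is good. Since $9(1+\sqrt2)<22$, no clipping occurs in \eqref{rec}, and so $|F_{m,k}-g|(x)\le9h_k$. By induction, if all the steps are good, then $|F_m-g|(x)\le9h_{k(m)}$. If $k$ is the first bad step, then
\[
|F_m-g|(x)\le9h_{k-1}+22\sum_{i\ge k}h_i\le88h_k .
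\]
A cell of $\cQ_D$ contains at most $2n/D$ design points. Squaring and averaging over $x$, we get
\[
\|F_m-g\|_n^2\le88^2\Big(h_{k(m)}^2+2\sum_{k=0}^{k(m)}h_k^2\big[\omega_{f^*}(D(m,k),h_k)+\pi_{D(m,k),k}\big]\Big).
\]
As $D(m,k)$ equals $D_k$ or $m^{[k]}$, the terms $h_k^2\omega_{f^*}(D(m,k),h_k)$ sum to at most $A^2(B_m(f^*)+\Lambda_n(f^*))$. By \eqref{Nj},
\[
\sum_{k=0}^{k(m)}h_k^2\pi_{D(m,k),k}\le\Xi+C_*h_{k(m)}^2\sum_{j\ge0}2^{-j/3}.
\]
Hence there is $K_0=K_0(\kappa,r)\ge1$ such that, for $K\ge K_0A^2$ and all $m\in\cM$,
\begin{equation}\label{basic}
\|F_m-g\|_n^2\le\tfrac14\pen(m)+\Delta_m,\qquad
\Delta_m=2\cdot88^2\big(A^2B_m(f^*)+A^2\Lambda_n(f^*)+\Xi\big).
\end{equation}

We have $k(2m)=k(m)-1$ and $(2m)^{[k]}\ge m^{[k]}$. So $B_m(f^*)$ and $\Delta_m$ are nonincreasing in $m$. For $m'\ge m$, \eqref{basic} then gives $\|F_{m'}-F_m\|_n^2\le\pen(m')+4\Delta_m$. It follows that $\Gamma(m)\le4\Delta_m$. By the definition \eqref{crit} of $\hat m$,
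\[
\|F_{\hat m}-F_m\|_n^2\le\Gamma(\min(m,\hat m))+\pen(\max(m,\hat m))\le2\big(\Gamma(m)+\pen(m)\big).
\]
Together with \eqref{basic}, this yields, for every $m\in\cM$,
\[
\|F_{\hat m}-g\|_n^2\le5\pen(m)+18\Delta_m .
\]

Finally, let $\bar\eps$ be the mean of $\eps_1,\dots,\eps_n$. The vector $\tilde f-f^*$ is the sum of the constant $\bar\eps$ and of the centered version of $F_{\hat m}-g$. Therefore $\|\tilde f-f^*\|_n^2\le\|F_{\hat m}-g\|_n^2+\bar\eps^2$. By \eqref{class}, $\E\bar\eps^2\le C(n^{-a}+n^{\eta-1})$. Also, $n^{-a}\le\Lambda_n(f^*)$ because of the term $k=0$. Taking expectations and applying Lemma \ref{l:noise} gives \eqref{oracle}. \qed

\subsection{Proof of Lemma \ref{l:fit}}

Let $P$ be a polynomial of degree at most $r$, and let $\|P\|_Q=\sup_Q|P|$. Markov's inequality for polynomials gives $\|P'\|_Q\le2r^2D\|P\|_Q$. Choose a subinterval $I$ whose closure contains a point where $|P|=\|P\|_Q$. Since $2r^22^{-d}\le1/2$, either $P\ge\|P\|_Q/2$ on $I$, or $P\le-\|P\|_Q/2$ on $I$. Apply this to a difference $P_1-P_2$, and use \eqref{mono}. We obtain
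\[
\|P_1-P_2\|_Q\le2\big(\Phi_{Q,k}(P_1)+\Phi_{Q,k}(P_2)\big).
\]
Thus $\Phi_{Q,k}$ is coercive. It is continuous by \eqref{mono}, so its minimum is attained.

Let $P_0$ be a best uniform approximation of $g$ on $Q$. Its error is $e_Q(f^*)$. Since $Y-P_0=(\eps-\mu)+(g-P_0)$, \eqref{mono} gives $\Phi_{Q,k}(P_0)\le\xi_{Q,k}+e_Q(f^*)$. The minimizer obeys the same bound. Hence $\|G_{D,k}-P_0\|_Q\le4(\xi_{Q,k}+e_Q(f^*))$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{l:noise}}

Fix an admissible pair, and write $N=N_{D,k}$ and $\pi=\pi_{D,k}$. We shall use the inequality
\begin{equation}\label{Nk}
2^{-k}\le2^{d+3}ND/n .
\end{equation}

We first bound the mean of $\pi$. Fix a subinterval $I$. Let $Z_l$ be the indicator of the event $|T_k-\mu|>h_k$, where $T_k$ is computed from the errors in the $l$-th block of $I$. By Proposition \ref{p:block}, $\E Z_l\le1/4$. So $|\Med_{I,k}(\eps)-\mu|>h_k$ implies that $\sum_{l=1}^N(Z_l-\E Z_l)\ge N/4$.

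The mixing coefficients of $(Z_l)$ are at most $\alpha_l$, where $\alpha_0=\alpha_1=1$ and $\alpha_l=\kappa(l2^k)^{-a}$ for $l\ge2$. Let $q\ge4$ be an integer. Then $a/q\le1/2$ and $\alpha_l\le\kappa(l2^k)^{-a/q}$ for $l\ge2$. Consequently
\[
\frac1N\sum_{l<N}\alpha_l\le\frac2N+2\kappa(N2^k)^{-a/q},\qquad
N^{1-2q}\sum_{l<N}(l+1)^{2q-2}\alpha_l\le C(q,\kappa)\big(N^{1-2q}+(N2^k)^{-a}\big).
\]
We apply \eqref{rio}, Markov's inequality and \eqref{Nk}, and sum over the $2^d$ subintervals of a cell. This gives
\begin{equation}\label{mean}
\E\pi\le C_q\big(N^{-q}+(D/n)^a\big),
\end{equation}
where $C_q$ depends only on $(q,\kappa,r)$. We set $C_*=C_4+1$.

Next, $\pi$ is an average of $D$ indicators. Two cells whose ranks differ by $l+1$ are more than $ln/D$ time units apart. Hence
\begin{equation}\label{var}
\Var\pi\le\frac CD\Big(1+\sum_{l=1}^D\Big(\frac{ln}D\Big)^{-a}\Big)\le C\Big(\frac{\log n}D+n^{-a}\Big).
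\end{equation}

Let $\delta=\min(a,\eta)/6$, and fix an integer $q\ge\max(4,1+1/\delta)$. If $N>D^\delta$, then \eqref{Nk} and \eqref{mean} give
\[
h_k^2\,\E\pi\le CA^2N^{1-q}\frac Dn+Ch_k^2\Big(\frac Dn\Big)^a\le\frac{CA^2}n+Ch_k^2\Big(\frac Dn\Big)^a .
\]
If $N\le D^\delta$, we use \eqref{mean} with exponent $4$, and the inequality $(z-y)_+\le z^2/(4y)$ for $y>0$. They give
\[
\E(\pi-C_*N^{-4})_+\le C_4(D/n)^a+\E(\pi-\E\pi-N^{-4})_+\le C_4(D/n)^a+N^4\Var\pi .
\]
By \eqref{Nk}, \eqref{var} and the inequality $4\delta\le a$,
\[
h_k^2N^4\Var\pi\le CA^2n^{5\delta-1}\log n+Ch_k^2(D/n)^a .
\]

In both cases, the term $(D,k)$ of $\Xi$ has expectation at most $CA^2\big(n^{5\delta-1}\log n+2^{-k}(D/n)^a\big)$. There are $O(\log^2n)$ admissible pairs, and $5\delta<\eta$. For each $k$, the sum of $(D/n)^a$ over dyadic $D\le\min(D_k,n)$ is at most $C\min(1,D_k/n)^a$. This proves the lemma. \qed

\subsection{Proof of Proposition \ref{p:block}}

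For $\theta\in\R$, let $X_k(\theta)=\psi_k(\eps_1+\theta,\dots,\eps_{\ell_k}+\theta)$. Write $X_k=t_k\varphi(U_k/t_k)$, where $U_0=\eps_1+\theta$, and $U_{k+1}$ is the sum of $X_k$ and of a time shift of $X_k$. All the constants below depend only on $(a_0,\kappa)$.

\medskip\noindent\emph{Step 1: the variance grows linearly.} Since $\varphi$ is $1$-Lipschitz, $\Var X_k\le\Var U_k$. The two terms of $U_{k+1}$ are bounded by $t_k$, and separated by a gap of at least $2^{k/2}$. So
\[
\Var U_{k+1}\le2\Var X_k+8\kappa2^{-a_0k/2}t_k^2 .
\]
Dividing by $2^{k+1}$ and summing, we get, for all $\theta$ and $k$,
\begin{equation}\label{sigma}
\Var X_k\le\Var U_k\le\sigma^22^k,\qquad\sigma^2=1+4\kappa\sum_{i\ge0}c_i^22^{-a_0i/2}<\infty .
\end{equation}
Choose $k_0$ such that $64\sigma^2\sum_{k\ge k_0}c_k^{-2}\le1/4$. In particular, $c_k\ge16\sigma$ for $k\ge k_0$.

\medskip\noindent\emph{Step 2: a center common to all scales.} The function $y_k(\theta)=\E X_k(\theta)/t_k$ is continuous and increasing. Let $\rho_k=2t_k/t_{k+1}$, which lies in $[1.3,\sqrt2]$. We have $\E U_{k+1}/t_{k+1}=\rho_ky_k$, and \eqref{sigma} gives
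\begin{equation}\label{dyn}
|y_{k+1}-\varphi(\rho_ky_k)|\le\sigma/c_{k+1}.
\end{equation}
If $k\ge k_0$ and $y_k>1/4$, it follows that $y_{k+1}>0.325-1/16>1/4$. The same holds for $-y_k$. Hence the closed intervals
\[
\Theta_k=\{\theta:\ |y_k(\theta)|\le1/4\},\qquad k\ge k_0,
\]
form a decreasing sequence.

Let $B=t_0+2^{k_0+3}$ and $\theta\ge B$. By Markov's inequality, with probability at least $7/8$, the $2^{k_0}$ coordinates used by $X_{k_0}$ all satisfy $\eps_i+\theta\ge t_0/2$. On this event $X_{k_0}\ge t_{k_0}/2$, by induction on the level, because $\rho_k\ge1$. So $y_{k_0}(\theta)\ge7/16-1/8>1/4$, and therefore $y_k(\theta)>1/4$ for all $k\ge k_0$. Likewise, $y_k(\theta)<-1/4$ for $\theta\le-B$. The $\Theta_k$ are thus nonempty compact subsets of $[-B,B]$, and they have a common point $\theta^*$.

At $\theta^*$, we have $\varphi(\rho_ky_k)=\rho_ky_k$ for $k\ge k_0$. By \eqref{dyn}, the numbers $z_k=|y_k(\theta^*)|-4\sigma/c_k$ satisfy
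\[
z_{k+1}\ge1.3|y_k(\theta^*)|-5\sigma/c_{k+1}\ge1.3z_k .
\]
They are bounded, so none of them is positive. In other words,
\begin{equation}\label{center}
|\E X_k(\theta^*)|\le4\sigma2^{k/2}\qquad(k\ge k_0).
\end{equation}

\noindent\emph{Step 3: the slope is of order $2^k$.} Let $k\ge k_0$ and $\theta\in\Theta_k$. By the chain rule, $X_k'(\theta)$ is a sum over the $2^k$ leaves of the binary tree which defines $\psi_k$. Each leaf contributes $\prod_{i=0}^k\varphi'(\tilde U_i/t_i)\in(0,1]$, where $\tilde U_i$ is the argument at its ancestor of level $i$. By stationarity, $\tilde U_i$ has the law of $U_i$. We bound the factors from below.
\begin{itemize}
\item For $i=0$, the factor is at least $\varphi'((B+2)/t_0)$ with probability at least $3/4$.
\item For $1\le i\le k_0$, we always have $|\tilde U_i|/t_i\le\sqrt2$. So the factor is at least $1/8$.
\item For $k_0<i\le k$, we have $\theta\in\Theta_{i-1}$, and so $|\E U_i|/t_i\le\sqrt2/4<3/8$. By Chebyshev's inequality, the factor equals $1$ outside an event of probability at most $64\sigma^2/c_i^2$.
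\end{itemize}
By the choice of $k_0$, these bounds hold simultaneously with probability at least $1/2$. Consequently, for all $\theta\in\Theta_k$,
\begin{equation}\label{slope}
\frac d{d\theta}\E X_k(\theta)\ge\lambda2^k,\qquad\lambda=\tfrac12\,8^{-k_0}\varphi'\big((B+2)/t_0\big).
\end{equation}

\noindent\emph{Step 4: conclusion.} Let $k\ge k_0$ and $h=8\sigma\lambda^{-1}2^{-k/2}$. If $\theta^*+h\in\Theta_k$, then \eqref{center} and \eqref{slope} give $\E X_k(\theta^*+h)\ge4\sigma2^{k/2}$. If not, then $\E X_k(\theta^*+h)>t_k/4\ge4\sigma2^{k/2}$. In the same way, $\E X_k(\theta^*-h)\le-4\sigma2^{k/2}$. With $\mu=-\theta^*$, Chebyshev's inequality yields
\[
\P(|T_k-\mu|>h)\le\P\big(X_k(\theta^*+h)<0\big)+\P\big(X_k(\theta^*-h)>0\big)\le\tfrac18 .
\]
For $k<k_0$, \eqref{mono} gives $|T_k-\mu|\le B+\max_{i\le\ell_{k_0}}|\eps_i|$. It is then enough to apply Markov's inequality and enlarge $A_0$. \qed

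\subsection{Proof of the upper bounds in Theorem \ref{t:minimax} and Corollary \ref{c:adapt}}

We start with an approximation bound. There is $R_1\ge R$ such that, for $f\in\cF$ and $D\in\D$,
\begin{equation}\label{approx}
\Big(\frac1D\sum_{Q\in\cQ_D}e_Q(f)^p\Big)^{1/p}\le R_1D^{-s},\qquad\text{and hence}\qquad\max_{Q\in\cQ_D}e_Q(f)\le R_1D^{-s'} .
\end{equation}
For functions of bounded variation, this holds because $e_Q(f)$ is at most the variation of $f$ on $Q$.

For a Besov ball, there are piecewise polynomials $P_D$ on $\cQ_D$ with $\|f-P_D\|_p\le C(r)RD^{-s}$; see \cite[Chapters 7 and 12]{DL}. By the equivalence of norms on polynomials, the $\ell^p$ norm of $(\sup_Q|P_{2D'}-P_{D'}|)_{Q\in\cQ_{2D'}}$ is at most $C(r)R(D')^{-s'}$. Summing over dyadic $D'\ge D$ gives \eqref{approx}, with $R_1=C(r)R/(1-2^{-s'})$.

We take $A\ge\max(A_0,R_1)$ and $K=K_0A^2$. We choose $\eta$ such that $n^{\eta-1}\le n^{-2s/(2s+1)}$. For $n$ large, let $m_*\in\cM$ be of order $n^{1/(2s+1)}$, so that $m_*/n$ and $m_*^{-2s}$ are both of order $n^{-2s/(2s+1)}$.

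\medskip\noindent\emph{The approximation term.} Let $\bar p=\min(p,2)$. By \eqref{approx} and the inequalities of Jensen and Markov, $\omega_f(D,h_k)\le(2^{k/2}D^{-s})^{\bar p}$. Since $2^{-k(m_*)}$ is of order $m_*^{-2s}$,
\begin{equation}\label{Bstar}
B_{m_*}(f)\le Cm_*^{-2s}\sum_{j\ge0}2^{j(1-\bar p/2-2s\bar p/3)}\le Cm_*^{-2s}.
\end{equation}
The series converges, because either $\bar p=2$, or $s\bar p\ge1$ and $1-\bar p/2\le1/2$.

\medskip\noindent\emph{Proof of Corollary \ref{c:adapt}.} For $s'\ge1/2$, the constant $R_1$ is bounded in terms of $(r,R)$. By \eqref{approx}, $\omega_f(2^k,h_k)=0$ for all $k$. If $a<1$, we get $\Lambda_n(f)\le\sum_k2^{-k}(2^k/n)^a\le Cn^{-a}$, and we conclude by \eqref{oracle} and \eqref{Bstar}. If $a\ge1$, we use the inclusion $\cE(a,\kappa)\subset\cE(a',\kappa)$ with $a'=\max(a_0,2s/(2s+1))<1$.

\medskip\noindent\emph{The upper bound of Theorem \ref{t:minimax}.} For $a=2$, the second term of \eqref{rate} is $O(n^{-2s/(2s+1)})$, because $s\le1+s'$. So the case $a>2$ follows from the case $a=2$ by inclusion. Assume now that $a\le2$, and take $a_0=a$. Let $n_a=n^{a/(1+a)}$. The second term of \eqref{rate} is of the same order as
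\begin{equation}\label{Sn}
S_n=n^{-a}\sum_{D\in\D,\ D\le n_a}D^{a-2s'} .
\end{equation}
Define
\[
H(D)=D^{-s}\min\big(D,(n/D)^a\big)^{1/p},\qquad D_k=\min\{D\in\D:\ H(D)\le2^{-k/2}\}.
\]
The function $H$ is nonincreasing and tends to $0$. It satisfies $H(1)=1$ and $H(D/2)\le CH(D)$.

If $D_k\le n_a$ or $p=\infty$, then $H(D_k)=D_k^{-s'}$, and \eqref{approx} gives $\omega_f(D_k,h_k)=0$. Otherwise, Markov's inequality gives $\omega_f(D_k,h_k)\le(2^{k/2}D_k^{-s})^p\le(D_k/n)^a$. In all cases,
\[
\Lambda_n(f)\le2\sum_{k\ge0}2^{-k}\min(1,D_k/n)^a .
\]
The terms with $2^{-k}\le m_*^{-2s}$ contribute $O(m_*^{-2s})$. We group the others according to the value $D$ of $D_k$. By the minimality of $D_k$, we have $2^{-k/2}\le CH(D_k)$. Thus
\[
\Lambda_n(f)\le Cm_*^{-2s}+C\sum_{D\in\D,\ H(D)\ge cm_*^{-s}}u(D),\qquad u(D)=H(D)^2(D/n)^a .
\]
For $D\le n_a$, $u(D)=n^{-a}D^{a-2s'}$, and these terms sum to at most $S_n$. For $D\ge n_a$, $u(D)$ is proportional to a power of $D$. If this power is negative, the remaining terms sum to $O(u(n_a))=O(S_n)$.

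Suppose that the power is nonnegative. For $D\ge n_a$, the condition $H(D)\ge cm_*^{-s}$ reads
\[
D\le\bar D=\big(c^{-1}n^{a/p}m_*^s\big)^{1/(s+a/p)} .
\]
We have $\bar D\le Cn^{1-\delta}$ for some $\delta>0$. The remaining terms, if there are any, then sum to at most
\[
Cu(\bar D)\log n\le Cm_*^{-2s}n^{-a\delta}\log n\le Cm_*^{-2s}.
\]
Hence $\Lambda_n(f)\le Cr_n$ in all cases, and we conclude by \eqref{oracle} and \eqref{Bstar}. \qed

\subsection{Proof of the lower bound in Theorem \ref{t:minimax} and of Proposition \ref{p:limit}}

Fix a nonzero $C^\infty$ function $w$ on $\R$, supported in $[0,1]$, with $|w|\le1$. There is $c_w>0$ such that, for all real $D\ge1$ and $x_0$, the class $\cF$ contains the restrictions to $[0,1]$ of
\begin{equation}\label{bumps}
h\,w(D(\cdot-x_0))\quad\text{if }|h|\le c_wD^{-s'},\qquad\quad
\sum_{l\in\mathbb Z}b_l\,w(D(\cdot-x_0)-l)\quad\text{if }\sup_l|b_l|\le c_wD^{-s}.
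\end{equation}
Indeed, their moduli of smoothness are at most $C|h|D^{-1/p}\min(1,Dt)^{r+1}$ and $C\sup_l|b_l|\min(1,Dt)^{r+1}$. Their total variations on $[0,1]$ are at most $C|h|$ and $CD\sup_l|b_l|$.

Let $(\nu_i)$ be i.i.d.\ $\mathcal N(0,1/2)$ variables. This sequence belongs to $\cE(a,\kappa)$. With these errors and the second family in \eqref{bumps}, the classical argument of \cite[Section 2.6]{Tsy} gives the lower bound $cn^{-2s/(2s+1)}$. It remains to obtain the term $S_n$ of \eqref{Sn}.

\medskip\noindent\emph{A noise which imitates the signal.} For $D\in\D$ with $D\le n_a$, and $t\in\mathbb Z$, let
\[
w_{D,t}(x)=c\,D^{-s'}w\big(2D(x-t/n)\big),
\]
where $c\le1$ is small enough for $\pm w_{D,t}$ to lie in $\cF$. Let $\zeta_{D,t}$ be independent variables, independent of $(\nu_i)$. Each takes the values $1$ and $-1$ with probability $q_D/2$, and is $0$ otherwise. Here $q_D=\tau(D/n)^{1+a}$, and $\tau>0$ is a small constant. Define
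\[
\eps_i=\nu_i+\sum_{D,t}\zeta_{D,t}\,w_{D,t}(i/n),\qquad i\in\mathbb Z .
\]
This sequence is centered and strictly stationary. Its variance is at most $1/2+\sum_Dq_Dn/D\le1/2+C\tau$.

Let $k\ge1$, and consider the bumps which are nonzero both at some $i\le0$ and at some $i\ge k$. There are at most $n/D$ of them at scale $D$, and none if $D>n/k$. The expected number of such bumps with $\zeta_{D,t}\ne0$ is therefore
\[
\delta_k\le\sum_{D\in\D,\ D\le n/k}\frac nD\,q_D\le C\tau k^{-a}.
\]
Clearly $|\Cov(\eps_0,\eps_k)|\le\delta_k$. If we set the coefficients of these bumps to zero, then $(\eps_i)_{i\le0}$ and $(\eps_i)_{i\ge k}$ become independent. This modification changes the process with probability at most $\delta_k$. So the joint law of the past and the future is within $3\delta_k$, in total variation, of the product of its marginals. In particular $\alpha(k)\le3\delta_k$. For $\tau$ small enough, the errors thus belong to $\cE(a,\kappa)$.

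\medskip\noindent\emph{The key inequality.} For $0\le t\le n/2$, let $E_{D,t}$ be the following event: $\zeta_{D,t}\ne0$, and all the other bumps which meet $\{1,\dots,n\}$ have a zero coefficient. These events are disjoint. The expected number of nonzero coefficients among the bumps meeting $\{1,\dots,n\}$ is at most $2n\sum_Dq_D\le4\tau$. For $\tau\le1/8$, it follows that $\P(E_{D,t})\ge q_D/2$. Moreover $n/D\ge n^{1/(1+a)}$. So for $n$ large, a Riemann sum gives $\|w_{D,t}\|_n^2\ge2c'D^{-1-2s'}$, with $c'>0$.

Let $\hat f$ be any estimator, and let $\varrho$ be its maximal risk over $\cF$ when the errors are $(\nu_i)$. Now take $f^*=0$ and the errors $(\eps_i)$. Conditionally on $E_{D,t}$ and on the sign of $\zeta_{D,t}$, the data have the law of $\pm w_{D,t}+\nu$. Since $\|v\|_n^2\le2\|\hat f\|_n^2+2\|\hat f-v\|_n^2$ for every vector $v$,
\[
\E\big[\|\hat f\|_n^2\,\big|\,E_{D,t}\big]\ge\big(c'D^{-1-2s'}-\varrho\big)_+ .
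\]
Summing over $D$ and $t$, we obtain
\begin{equation}\label{key}
\E\|\hat f\|_n^2\ge\frac\tau4\,n^{-a}\sum_{D\in\D,\ D\le n_a}D^{1+a}\big(c'D^{-1-2s'}-\varrho\big)_+ .
\end{equation}

Since $n^{-a}\sum_{D\le n_a}D^{1+a}\le2$, \eqref{key} implies that $\E\|\hat f\|_n^2+\tau\varrho/2\ge\tau c'S_n/4$. Both $\E\|\hat f\|_n^2$ and $\varrho$ are bounded by the maximal risk of $\hat f$ over $\cF$ and $\cE(a,\kappa)$. This completes the proof of Theorem \ref{t:minimax}.

For Proposition \ref{p:limit}, keep in \eqref{key} a single $D$ of order $n^\gamma$, where $0<\gamma<\min\big(\frac a{1+a},\frac b{1+2s'}\big)$. Then $\varrho=o(D^{-1-2s'})$, and so $\E\|\hat f\|_n^2\ge cn^{-a+\gamma(a-2s')}$ for $n$ large. \qed

\subsection{Proof of Proposition \ref{p:linear}}

Let $L\le n$ be an integer of order $n^{2s/(2s+a)}$. Then $L^{-a}$ and $(L/n)^{2s}$ are both of order $n^{-2sa/(2s+a)}$. Let
\[
\eps_i=\sum_{t\in\mathbb Z}\zeta_t\,w\Big(\frac{i-t}L\Big),
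\]
where the $\zeta_t$ are i.i.d., symmetric, with values in $\{-1,0,1\}$, and $\P(\zeta_t\ne0)=\tau L^{-1-a}$. The argument of the previous subsection applies, with $\delta_k\le\tau L^{-a}\mathbf 1_{k<L}$. So these errors belong to $\cE(a,\kappa)$ for $\tau$ small.

Let $V$ be uniform on $\{1,\dots,L\}$, and let $(\sigma_l)$ be i.i.d.\ symmetric signs, independent of $V$. By \eqref{bumps}, for $\tau$ small, the random function
\[
F(x)=\sqrt\tau\,L^{-a/2}\sum_{l\in\mathbb Z}\sigma_l\,w\Big(\frac{nx-V}L-l\Big)
\]
always lies in $\cF$. It has the same second moments as the noise:
\[
\E\big[F(i/n)F(j/n)\big]=\tau L^{-1-a}\sum_{t\in\mathbb Z}w\Big(\frac{i-t}L\Big)w\Big(\frac{j-t}L\Big)=\E[\eps_i\eps_j].
\]
The risk of $WY$ at $f^*$ is $\|Wf^*-f^*\|_n^2+\E\|W\eps\|_n^2$, and $\E\|W\eps\|_n^2=\E\|WF\|_n^2$. Averaging over $f^*=F$, we find that the maximal risk is at least
\[
\E\|WF-F\|_n^2+\E\|WF\|_n^2\ge\tfrac12\E\|F\|_n^2\ge cL^{-a}
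\]
for $n$ large. \qed

\end{document}
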